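\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}
\newtheorem{subsec}[equation]{}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\sA}{\mathcal{A}}
\newcommand{\sN}{\mathcal{N}}
\newcommand{\sQ}{\mathcal{Q}}
\newcommand{\vk}{\varkappa}
\newcommand{\eps}{\varepsilon}
\newcommand{\dmd}{\diamond}
\newcommand{\qs}{\mathrm{qs}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\Gbar}{\overline{G}}
\newcommand{\ctil}{\tilde c}
\newcommand{\PGL}{\mathrm{PGL}}
\DeclareMathOperator{\Aut}{Aut}
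\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\gr}{gr}

\title[Models in positive characteristic]
{Equivariant models of $G$-varieties and of spherical homogeneous spaces
in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $k_0$ be a field with algebraic closure $k$, let $Y$ be a $G$-variety over $k$,
and let $G_0$ be a $k_0$-model of $G$.
Borovoi gave a criterion for the existence of a $G_0$-equivariant $k_0$-model of $Y$,
assuming that $k_0$ has characteristic $0$, that $Y$ is quasi-projective,
and that $Y$ has a model for some inner form of $G_0$.
We extend the criterion to all fields and all normal varieties.

We then remove the third assumption when $Y=G/H$ with $H$ smooth and spherical,
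in good characteristic $p>3$.
The field $k_0$ may be any perfect field,
or any field if its Galois group acts on the Dynkin diagram through a group of order prime to $p$.
In characteristic $0$ this is a theorem of Borovoi and Gagliardi.
\end{abstract}

\maketitle

\section{Introduction}

\begin{subsec}\label{ss:setup}
We fix a field $k_0$ of any characteristic and an algebraic closure $k$ of it.
We denote by $k_s\subset k$ the separable closure and put $\Gamma=\Aut(k/k_0)=\Gal(k_s/k_0)$.
Varieties are separated and geometrically integral.
Stabilizers, intersections, images, centers and normalizers are scheme-theoretic.

Let $G$ be a smooth connected algebraic $k$-group acting on a $k$-variety $Y$,
and let $G_0$ be a $k_0$-group with an identification $G_{0,k}=G$.
A \emph{$G_0$-equivariant $k_0$-model} of $Y$ is a $G_0$-variety $Y_0$ over $k_0$
with a $G$-isomorphism $Y_{0,k}\simeq Y$.
The problem is to decide whether there is one.
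\end{subsec}

\begin{subsec}\label{ss:history}
Borovoi \cite[Theorem 1.6]{Bo} solved this problem under three assumptions:
$k_0$ has characteristic $0$; $Y$ is quasi-projective;
and $Y$ is already known to have an equivariant model for an inner form $G_\dmd$ of $G_0$.
Moser-Jauslin and Terpereau \cite[Theorem 1.3]{MJT} proved his criterion
for homogeneous spaces over perfect fields, keeping the third assumption.

The third assumption is the serious one.
For spherical homogeneous spaces in characteristic $0$ it was removed
by Borovoi and Gagliardi \cite[Theorems 1.10 and 1.13]{BG},
after work of Akhiezer and Cupit-Foutou \cite{ACF} and of Snegirov \cite{Sn}.
Their proof relies on structure theory that is specific to characteristic $0$.
In positive characteristic, forms have been studied for particular classes,
such as symmetric varieties \cite{Le} and complete homogeneous varieties \cite{BMS}.
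We know of no earlier existence theorem for general spherical homogeneous spaces in that setting.
\end{subsec}

\begin{subsec}\label{ss:cocycles}
We begin with the first two assumptions.
Let $G_\dmd$ be a $k_0$-model of $G$ with center $Z_\dmd$, put $\Gbar_\dmd=G_\dmd/Z_\dmd$,
and let $Y_\dmd$ be a $G_\dmd$-equivariant $k_0$-model of $Y$.
For a $k_0$-algebra $R$, let $\sA_\dmd(R)$ be the group of
$G_{\dmd,R}$-equivariant $R$-automorphisms of $Y_{\dmd,R}$.
The action of the center gives a central homomorphism $\vk\colon Z_\dmd\to\sA_\dmd$.

As $Z_\dmd$ need not be smooth, we use flat cocycles.
Put $R_n=k\otimes_{k_0}\dots\otimes_{k_0}k$ ($n$ factors).
A \emph{$1$-cocycle} is an element $c\in\Gbar_\dmd(R_2)$ with $c_{13}=c_{12}c_{23}$,
the indices denoting the three maps $R_2\to R_3$.
Every class in $H^1(k_0,\Gbar_\dmd)$ is given by such a cocycle,
and $c$ defines an inner form ${}_cG_\dmd$.
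By Lemma \ref{l:lift} we can lift $c$ to $\ctil\in G_\dmd(R_2)$.
The $2$-cocycle $z=\ctil_{12}\ctil_{23}\ctil_{13}^{-1}\in Z_\dmd(R_3)$
represents the coboundary $\delta[c]$.
A \emph{trivialization} of $\vk(z)$ is an element $a\in\sA_\dmd(R_2)$ with
\begin{equation}\label{e:triv}
a_{12}\,a_{23}\,\vk(z)\,a_{13}^{-1}=1 .
\end{equation}
We call $\vk_*(\delta[c])$ \emph{neutral} if a trivialization exists; this depends only on $[c]$.
For $s\in\Gamma$, let $a_s\in\Aut^G(Y)$ be the image of $a$ under $x\otimes y\mapsto x\,s(y)$.
If $k_0$ is perfect, then $R_n$ is the ring of locally constant functions $\Gamma^{n-1}\to k$,
and these notions are those of \cite{Bo}.
\end{subsec}

\begin{theorem}[Theorem \ref{t:twist}]\label{t:twist'}
In the setting of \ref{ss:setup} and \ref{ss:cocycles}, put $G_0={}_cG_\dmd$,
and assume that $Y$ is normal or quasi-projective.
Let $\sQ$ be the (finite) set of maximal quasi-projective open subsets of $Y$.
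Then $Y$ has a $G_0$-equivariant $k_0$-model if and only if
$\vk(z)$ has a trivialization $a$ such that
\begin{equation}\label{e:cover}
Y=\bigcup_{\Omega\in\sQ}\ \bigcap_{s\in\Gamma}a_s({}^s\Omega).
\end{equation}
If $\Aut^G(Y)$ acts trivially on $\sQ$, for instance if $Y$ is quasi-projective,
this holds if and only if $\vk_*(\delta[c])$ is neutral.
\end{theorem}

\begin{subsec}\label{ss:sph}
We turn to the third assumption.
Let $k_0$ have characteristic $p>0$, let $G$ be reductive,
and let $H\subset G$ be a smooth \emph{spherical} subgroup, not necessarily connected:
a Borel subgroup has an open orbit in $G/H$.
Let $G_0$ be a $k_0$-model of $G$, and write $G_0={}_cG_\qs$ with $G_\qs$ quasi-split.
We assume:
\begin{enumerate}
\item[(P)] $p\ge7$, or $p=5$ and $G$ has no factor of type $\mathsf E_8$;
\item[(T)] $k_0$ is perfect, or $\Gamma$ acts on the Dynkin diagram of $G$
through a group of order prime to $p$.
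\end{enumerate}
Given (P), condition (T) holds over every field when $G$ has fewer than $p$ simple factors of each type.
Thus absolutely simple groups over local and global function fields are included.

The following condition is necessary for the existence of a model of $G/H$:
\begin{equation}\label{e:star}\tag{$*$}
\begin{gathered}
\text{$H$ is conjugate to a subgroup defined over $k_s$, and}\\
\text{${}^sH$ is conjugate to $H$ for all $s\in\Gamma$.}
\end{gathered}
\end{equation}
Here conjugacy is under $G(k)$. The first line is vacuous when $k_0$ is perfect.
\end{subsec}

\begin{theorem}[Theorems \ref{t:qs} and \ref{t:sph}]\label{t:sph'}
Let $G$, $H$, $G_0$ and $G_\qs$ be as in \ref{ss:sph}, and assume {\rm(P)} and {\rm(T)}.
\begin{enumerate}
\item[\rm(i)] If \eqref{e:star} holds, then $H$ is conjugate to
a subgroup $H_\qs\subset G_\qs$ defined over $k_0$.
\item[\rm(ii)] The variety $G/H$ has a $G_0$-equivariant $k_0$-model if and only if
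\eqref{e:star} holds and the image of the Tits class of $G_0$ in
$H^2(k_0,\sN_{G_\qs}(H_\qs)/H_\qs)$ is neutral.
\end{enumerate}
\end{theorem}

Theorem \ref{t:sph'} is our main result.
It rests on the following geometric statement.
Here $\Xi(X)$ is the weight lattice of a spherical variety $X$, and $\Xi_p(X)=\Xi(X)[1/p]$.

\begin{theorem}[Theorem \ref{t:lattice}]\label{t:lattice'}
Assume {\rm(P)}. Let $H\subset G$ be a smooth spherical subgroup, and put $N=\sN_G(H)_\red$.
Then the $\Z[1/p]$-module $\Xi_p(G/N)$ is generated by the spherical roots of $G/N$
and the roots of $G$ that it contains.
It has a canonical basis, which is a base of a root system.
\end{theorem}

In characteristic $0$ the lattice $\Xi(G/N)$ is generated by its primitive vectors
on the rays of the spherical roots; see Knop \cite{Kn96} and Losev \cite{Lo}.
This fails in characteristic $p$, however large $p$ is.

\begin{example}
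Let $p$ be odd, $G=\PGL_2^3$ and $H=\{(g,g,\mathrm{Fr}(g))\}$, where $\mathrm{Fr}$ is the Frobenius map.
Then $N=H$. The complement of the open $H$-orbit in $(\PP^1)^3$ consists of the divisors
$x_1=x_2$, $x_1^p=x_3$ and $x_2^p=x_3$.
So the spherical roots are the simple roots $\alpha_1,\alpha_2,\alpha_3$, and
\[\Xi(G/H)=\{n_1\alpha_1+n_2\alpha_2+n_3\alpha_3\mid n_1\equiv n_2 \bmod p\}.\]
The primitive vectors $p\alpha_1$, $p\alpha_2$, $\alpha_3$ generate a subgroup of index $p$.
\end{example}

\begin{remark}
The proof of Theorem \ref{t:twist'} is the cocycle calculation of \cite{Bo},
carried out in the flat topology and combined with a theorem of Benoist \cite{Be}.
For spherical embeddings, conditions like \eqref{e:cover} occur in \cite{Hu} and \cite{BG}.
Deducing Theorem \ref{t:sph'} from a Galois-stable basis of a lattice also follows the strategy of \cite{BG}.

The new work is in Sections \ref{s:stab}--\ref{s:lattice}.
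The first-order condition \eqref{e:tangent} used there is modelled on
the tangent space to the moduli scheme of Alexeev and Brion \cite{AB}.
Avdeev and Cupit-Foutou \cite{AvCF} used that tangent space to study root monoids in characteristic $0$,
and writing the relevant weights as sums of two roots goes back to Brion \cite{Br}.
We use no moduli scheme, and work instead with the equations of the colors.
\end{remark}

\begin{remark}
We do not know whether (P) and (T) are needed for smooth $H$.
Some restriction is needed for spherical homogeneous varieties in general.
Example \ref{ex:two} gives one over a perfect field of characteristic $2$, with non-smooth stabilizer,
which satisfies \eqref{e:star} and has no model for a quasi-split group.
\end{remark}

The paper is organized as follows.
Section \ref{s:pre} states the results on spherical varieties and group schemes that we quote.
Theorem \ref{t:twist'} is proved in Section \ref{s:twist}.
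Sections \ref{s:stab} and \ref{s:weights} prepare for the proof of Theorem \ref{t:lattice'},
which is given in Section \ref{s:lattice}.
Section \ref{s:models} contains the proof of Theorem \ref{t:sph'} and the example in characteristic $2$.

\section{Preliminaries}\label{s:pre}

\begin{subsec}\label{ss:notation}
In this section $G$ is a connected reductive group over $k$, of characteristic $p\ge5$.
We fix opposite Borel subgroups $B=TU$ and $B^-=TU^-$.
Let $\Phi\supset S$ be the sets of roots and simple roots, $W$ the Weyl group,
and $P_\alpha\supset B$ the minimal parabolic subgroup attached to $\alpha\in S$.
We choose parametrizations $u_\beta\colon\mathbb G_a\to U_\beta$ of the root subgroups
whose derivatives $e_\beta$ belong to a Chevalley basis.
For a power $q$ of $p$ and a smooth group $K$, we write $K[q]$ for the kernel of the $q$-th power Frobenius map,
and $K[\infty]=K$.

Let $X$ be a spherical homogeneous space.
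A function $f\in k(X)^\times$ is \emph{$B$-semi-invariant of weight $\chi$}
if $f(b^{-1}x)=\chi(b)f(x)$.
The weight determines $f$ up to a scalar, and the weights form the lattice $\Xi(X)$.
A $G$-invariant valuation $\nu$ of $k(X)/k$ gives a linear form $\nu(\chi)=\nu(f)$ on $\Xi(X)$.
The cone
\[\{\chi\in\Xi(X)_\Q\mid\nu(\chi)\le0\text{ for all such }\nu\}\]
is finitely generated and lies in $\Q_{\ge0}S$.
The primitive vectors of the lattice
\[L(X)=\Xi_p(X)\cap\Z S\]
on its extremal rays are the \emph{spherical roots}; they form the set $\Sigma(X)$.
This set does not change under purely inseparable equivariant morphisms
or quotients by central subgroups \cite[Section 3]{KnLoc}.

The \emph{colors} of $X$ are its $B$-stable prime divisors.
A simple root $\alpha$ \emph{moves} a color $D$ if $P_\alpha D\ne D$.
Every color is moved by some simple root.
Let $S^{(p)}$ be the set of simple roots that move no color.
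We call $\alpha$ \emph{solitary} if it moves a color that no other simple root moves.
\end{subsec}

\begin{subsec}\label{ss:knop}
We use the following results of Knop.
For (K1) see \cite[Sections 2 and 5]{KnLoc}, in particular Proposition 5.4 there.
For (K2) see \cite[Lemma 4.1, Theorems 4.3 and 4.5]{KnRoots}.
For (K3) see \cite[Sections 2 and 7]{KnRoots}, together with the localization in \cite[Section 6]{KnLoc}.
We fix a $W$-invariant scalar product.
\begin{enumerate}
\item[(K1)] A simple root $\alpha$ moves at most two colors.
If it moves none, then $\alpha^\vee$ vanishes on $\Xi(X)$.
If it moves two, then $\alpha\in\Sigma(X)$.
If it moves exactly one and is not solitary,
then it lies in the support of a spherical root $q\alpha+q'\alpha'$,
where $\alpha'\in S$ is orthogonal to $\alpha$.
For every spherical root of this form,
$q^{-1}\alpha^\vee$ and $(q')^{-1}(\alpha')^\vee$ agree on $\Xi(X)$.
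\item[(K2)] Distinct spherical roots $\sigma,\tau$ satisfy $(\sigma,\tau)\le0$.
The orthogonal reflection of $\Xi(X)_\Q$ in $\sigma$ preserves $L(X)$
and is the restriction of an element of $W$.
The linear form $(\sigma,\cdot)$ on $\Xi(X)_\Q$ is proportional to the restriction of a coroot.
\item[(K3)] Every spherical root $\sigma$ occurs in the table below,
where $q$ is a power of $p$ and the support is numbered as in Bourbaki.
\end{enumerate}
\[
\begin{array}{l|l|l}
\supp\sigma&\sigma&\supp\sigma\smallsetminus S^{(p)}\\ \hline
\mathsf A_1&\alpha_1,\text{ or twice this}&\alpha_1\\
\mathsf A_1\times\mathsf A_1&\alpha_1+q\alpha_1'&\alpha_1,\alpha_1'\\
\mathsf A_n,\ n\ge2&\alpha_1+\dots+\alpha_n&\alpha_1,\alpha_n\\
\mathsf B_n,\ n\ge2&\alpha_1+\dots+\alpha_n,\text{ or twice this}&\alpha_1\\
\mathsf B_n,\ n\ge2&\alpha_1+\dots+\alpha_n&\alpha_1,\alpha_n\quad(\dagger)\\
\mathsf B_3&\alpha_1+2\alpha_2+3\alpha_3&\alpha_3\\
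\mathsf C_n,\ n\ge3&\alpha_1+2\alpha_2+\dots+2\alpha_{n-1}+\alpha_n&\alpha_2\\
\mathsf C_n,\ n\ge3&\alpha_1+2\alpha_2+\dots+2\alpha_{n-1}+\alpha_n&\alpha_1,\alpha_2\quad(\dagger)\\
\mathsf D_n,\ n\ge3&2\alpha_1+\dots+2\alpha_{n-2}+\alpha_{n-1}+\alpha_n&\alpha_1\\
\mathsf F_4&\alpha_1+2\alpha_2+3\alpha_3+2\alpha_4&\alpha_4\\
\mathsf G_2&2\alpha_1+\alpha_2,\text{ or twice this}&\alpha_1\\
\mathsf G_2&\alpha_1+\alpha_2&\alpha_1,\alpha_2\quad(\dagger)
\end{array}
\]
\end{subsec}

\begin{subsec}
We also use two facts about group schemes.
\begin{enumerate}
\item[(W)] (Wenzel \cite{We}.) If $Q\subset G$ is a subgroup scheme containing $B^-$,
then $Q\cap U=\prod_{\beta>0}U_\beta[q_\beta]$,
where $q_\beta=\min\{q_\alpha\mid\alpha\in\supp\beta\}$.
\item[(S)] (\cite[IV, \S2, 3.5]{DG}.) Over $k$, an extension of a diagonalizable algebraic group scheme
by a unipotent one splits, and any two splittings are conjugate under a $k$-point of the unipotent group.
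\end{enumerate}
\end{subsec}

\section{Models for inner twists over an arbitrary field}\label{s:twist}

In this section the notation is that of \ref{ss:setup} and \ref{ss:cocycles}.

\begin{lemma}\label{l:lift}
A surjective homomorphism $G'\to G''$ of smooth algebraic $k_0$-groups is surjective on $R_2$-points.
\end{lemma}

\begin{proof}
We work over $k$, viewing $R_2$ as the union of the finite $k$-algebras $k\otimes_{k_0}l$ with $l/k_0$ finite.
A smooth surjection of $k$-schemes of finite type is surjective on points with values in such algebras.
After dividing $G'$ by the reduced kernel, we may therefore assume that the kernel is infinitesimal,
and that the characteristic is $p>0$.
Then for large $n$ the Frobenius map $(G'')^{(p^{-n})}\to G''$ factors through $G'$.
In local \'etale coordinates on $G''$, this map is a base change of the Frobenius map of an affine space.
It is surjective on $R_2$-points, because finite $k$-algebras are products of local ones
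and every element of $R_2$ is a $p$-th power.
\end{proof}

\begin{theorem}\label{t:twist}
Let $Y$ be normal or quasi-projective, and put $G_0={}_cG_\dmd$.
Then $Y$ has a $G_0$-equivariant $k_0$-model if and only if
some $a\in\sA_\dmd(R_2)$ satisfies \eqref{e:triv} and \eqref{e:cover}.
If $\Aut^G(Y)$ acts trivially on $\sQ$, then \eqref{e:cover} is automatic.
\end{theorem}

\begin{proof}
The set $\sQ$ is finite and its members are $G$-stable.
This is clear if $Y$ is quasi-projective, and is \cite[Theorem 1 and Corollary 3]{Be} if $Y$ is normal.

By faithfully flat descent of morphisms, a $G_0$-equivariant model amounts to
an automorphism $\varphi$ of $Y_{\dmd,R_2}$ such that
\[\varphi(g\cdot y)=\ctil g\ctil^{-1}\cdot\varphi(y),\qquad \varphi_{13}=\varphi_{12}\varphi_{23},\]
and such that the descent datum $\varphi$ is effective.
Write $l(g)$ for the action of $g$ on $Y$.
The first identity says that $\varphi=a\circ l(\ctil)$ with $a\in\sA_\dmd(R_2)$. Then
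\[\varphi_{12}\varphi_{23}=a_{12}\,a_{23}\,\vk(z)\circ l(\ctil_{13}),\]
so the second identity is \eqref{e:triv}.

Such a datum comes from a finite normal extension of $k_0$,
and it makes $\Gamma$ act on $Y$ by $\mu_s(y)=\ctil_s\cdot a_s({}^sy)$.
By \cite[VIII, 7.6]{SGA1} it is effective if and only if
each orbit of this action lies in an affine open subset.
The orbits are finite, so this means that each of them lies in some $\Omega\in\sQ$.
The orbit of $y$ lies in $\Omega$ if and only if $y\in\bigcap_s\mu_s(\Omega)$.
Since the members of $\sQ$ are $G$-stable, $\mu_s(\Omega)=a_s({}^s\Omega)$.
Thus effectivity is equivalent to \eqref{e:cover}.

Applied to the model $Y_\dmd$, this shows that the sets $\bigcap_s{}^s\Omega$ cover $Y$.
The last assertion follows.
\end{proof}

\section{Stabilizers in a maximal unipotent subgroup}\label{s:stab}

In Sections \ref{s:stab} and \ref{s:weights} we work over $k$ and assume (P).
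The group $G$ is reductive with simply connected derived group, so that $k[G]$ is factorial.
We fix a smooth subgroup $H$ such that $BH$ is open in $G$.

\begin{subsec}\label{ss:equations}
The preimage in $G$ of a color $D$ of $G/H$ is a reduced divisor.
Choose an equation $f_D$ for it with $f_D(1)=1$.
Let $(f_i)_{i\in I}$ consist of the $f_D$ and a basis of the character group of $G$.
Units of $k[G]$ are scalar multiples of characters. Hence
\[f_i(bgh)=\omega_i(b)^{-1}f_i(g)\,\psi_i(h)\qquad(b\in B,\ h\in H)\]
for dominant weights $\omega_i$ and characters $\psi_i$ of $H$,
and every $B$-semi-invariant function on $G/H$ is, up to a scalar, a Laurent monomial in the $f_i$.
The set where no $f_i$ vanishes is $BH$.

Let $V_i$ be the space of all $F\in k[G]$ with $F(bg)=\omega_i(b)^{-1}F(g)$,
on which $G$ acts by $(gF)(g')=F(g'g)$.
Its $U^-$-fixed vectors form a line, spanned by a function $\mathbf 1_i$ equal to $1$ on $U^-$.
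Put
\[V=\bigoplus_iV_i,\qquad v=(f_i)_i,\qquad v_0=(\mathbf 1_i)_i .\]
We grade $V$ by $\Z_{\ge0}S$, letting $V_\gamma$ be the sum over $i$
of the weight spaces of $V_i$ of weight $\gamma-\omega_i$.
Thus $V_0=V^{U^-}$. Put $V_+=\bigoplus_{\gamma\neq0}V_\gamma$ and
\[V^1=v_0+V_+=\{x\in V\mid x_i(1)=1\text{ for all }i\}.\]
If no $x_i(1)$ vanishes, we write $[x]=(x_i/x_i(1))_i\in V^1$.
The group $B$ acts on $V^1$ by $b\cdot x=[bx]$.
For $u\in U$ and $t\in T$ we have
\[u\cdot x=ux,\qquad t\cdot x=\sum_\gamma\gamma(t)x_\gamma .\]
Replacing $H$ by $uHu^{-1}$, where $u\in U(k)$, replaces $v$ by $uv$.
\end{subsec}

\begin{subsec}\label{ss:U0}
For $\alpha\in S$ let $q_\alpha$ be the largest power of $p$ dividing all $\langle\omega_i,\alpha^\vee\rangle$,
with $q_\alpha=\infty$ if they all vanish.
For a positive root $\beta$ put $q_\beta=\min\{q_\alpha\mid\alpha\in\supp\beta\}$.
The restriction of $u_\alpha(a)\mathbf 1_i$ to $U^-$ is $(1+ay)^{\langle\omega_i,\alpha^\vee\rangle}$,
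where $y$ is the coordinate along $U_{-\alpha}$.
So (W), applied to the common stabilizer of the lines $k\mathbf 1_i$,
shows that the stabilizer of $v_0$ in $U$ is
\[U_0=\prod_{\beta>0}U_\beta[q_\beta].\]

Let $M\subset V_+$ be the tangent space at $v_0$ to the closed orbit $Uv_0\simeq U/U_0$.
In root coordinates $\xi_\beta$ on $U$, the fiber $U_0$ of the flat map $U\to U/U_0$
is defined by the $\xi_\beta^{q_\beta}$ with $q_\beta<\infty$.
Hence the weights of $M$ are the corresponding $q_\beta\beta$, each with multiplicity one.
If $q_\beta=1$, then $M_\beta=k\,e_\beta v_0$.

Fix a graded projection $\pi\colon V\to M$.
The variety $Uv_0$ is smooth and affine, and a one-parameter subgroup of $T$ contracts it to $v_0$.
By the graded Nakayama lemma, $\pi\colon Uv_0\to M$ is an isomorphism.

Finally, define a homomorphism $\deg\colon\Z S\to\Z$ by giving degree $2$
to the long simple root of each factor $\mathsf G_2$, and degree $1$ to all other simple roots. Then
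\begin{equation}\label{e:deg}
-2\deg\alpha'/\deg\alpha\ \le\ \langle\alpha',\alpha^\vee\rangle\ \le\ 0
\qquad\text{for distinct }\alpha,\alpha'\in S.
\end{equation}
\end{subsec}

\begin{lemma}\label{l:rank-one}
Let $\alpha\in S$.
\begin{enumerate}
\item[\rm(i)] The image of $U\cap H$ in $U/R_u(P_\alpha)=U_\alpha$ contains $U_\alpha[q_\alpha]$.
\item[\rm(ii)] If $\alpha$ is the only simple root moving a color $D$, then
$\langle\omega_D,\alpha^\vee\rangle\in\{1,2\}$, and the other simple coroots vanish on $\omega_D$.
In particular, $q_\alpha=1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider the line $\ell=B\backslash P_\alpha$ in $B\backslash G$,
and let $K$ be the image of $H\cap P_\alpha$ in $\Aut\ell=\PGL_2$.
The open $H$-orbit in $B\backslash G$ meets $\ell$ in a single $K$-orbit,
whose complement $\partial\ell$ therefore has at most two points.
The reduced divisor $E_D=\{f_D=0\}\subset B\backslash G$
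has degree $\langle\omega_D,\alpha^\vee\rangle$ on $\ell$,
and it meets $\ell$ exactly when $\alpha$ moves $D$.

Let $x\in\partial\ell$. The orbit $xH$ is smooth and maps onto the open $H$-orbit of $P_\alpha\backslash G$.
So it has codimension one, and it is the open orbit in one of the $E_D$.
Its scheme-theoretic intersection with $\ell$ is the orbit $xK$.
Therefore $f_D|_\ell$ vanishes at $x$ to order $n_x$, the length of $xK$ at $x$, which is a power of $p$.
If $E_D$ contains two points of $\partial\ell$, they lie in one $K$-orbit. Thus
\[\langle\omega_D,\alpha^\vee\rangle\in\{n_x,2n_x\},\qquad q_\alpha=\min_{x\in\partial\ell}n_x .\]

(i) We claim that $K\supset\PGL_2[q_\alpha]$.
If $\partial\ell$ is empty, then $K=\PGL_2$.
Otherwise let $q$ be maximal with $K\supset\PGL_2[q]$, and put $K'=K/\PGL_2[q]\subset\PGL_2$.
The orbit lengths of $K'$ at the images of the points $x$ under the Frobenius map are $n_x/q$.
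The group $K'$ contains a maximal torus or a root subgroup, and $\Lie K'\ne\mathfrak{pgl}_2$.
As $p\ne2$, it follows that $\Lie K'$ is the Lie algebra of a maximal torus,
a root subgroup or a Borel subgroup.
The normalizer of such a subalgebra is smooth,
and its identity component is a maximal torus or a Borel subgroup.
So the identity component of $K'$ fixes a point, that is, $n_x/q=1$ for some $x$.
This proves the claim.

The image of $B\cap H$ in $\PGL_2$ is the intersection of $K$ with the image of $B$.
So it contains the unipotent group $U_\alpha[q_\alpha]$.
Its quotient by the image of $U\cap H$ is diagonalizable, and (i) follows.

(ii) It remains to show that $n_x=1$ for $x\in E_D\cap\ell$. Suppose not.
Then for all $g\in BH$ and $\alpha'\in S$ the polynomial $a\mapsto f_D(u_{-\alpha'}(a)g)$ is a $p$-th power;
for $\alpha'\ne\alpha$ it is even constant.
Thus, for the action by left translations, the line $kf_D$ is stable under $\Lie B$ and all $e_{-\alpha'}$.
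These generate $\Lie G$, because $p>3$.
Hence $df_D$ vanishes along the reduced divisor $f_D=0$, which is impossible.
\end{proof}

\begin{proposition}\label{p:local}
The map $\pi\colon Uv\to M$ is an isomorphism, and the stabilizer of $v$ in $U$ is $U\cap H$.
\end{proposition}

\begin{proof}
We may replace $H$ by a $U(k)$-conjugate.
Let $\Theta\subset T$ be the subgroup scheme generated by the $\alpha^\vee(\Gm[q_\alpha])$, $\alpha\in S$.
All $\omega_i$ are trivial on $\Theta$, hence so are all elements of $\Xi(G/H)$.
The latter are the characters of $B$ that are trivial on $B\cap H$.
So $\Theta$ lies in the image of $B\cap H$ in $T$.
By (S) we may assume that $\Theta\subset H$.

Grade $k[U]$ by $\deg\xi_\beta=\deg\beta$.
For a subspace $R\subset k[U]$, let $\gr R$ be the span of the top-degree forms of its elements.
Let $J$ be the ideal of $U\cap H$. It is $\Theta$-stable.
The comultiplication is graded, so $\gr J$ defines a subgroup scheme $U_1\subset U$,
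and top-degree forms of right $(U\cap H)$-invariant functions are right $U_1$-invariant.

For $x\in V^1$ let $R_x\subset k[U]$ be the pullback of $k[V^1]$ under $u\mapsto ux$.
The orbit $Ux$ is closed, so $R_x$ is the ring of invariants of the stabilizer of $x$.
If $\zeta$ is a linear form on $V_\gamma$, then $\zeta(uv_0)$ is homogeneous of degree $\deg\gamma$,
and $\zeta(ux)-\zeta(uv_0)$ has smaller degree. Therefore
\begin{equation}\label{e:chain}
k[U]^{U_0}=R_{v_0}\subset\gr R_v\subset\gr\big(k[U]^{U\cap H}\big)\subset k[U]^{U_1}.
\end{equation}
In particular $U_1\subset U_0$. We show that $U_1=U_0$.

Let $\alpha\in S$, and let $r<q_\alpha$ be a power of $p$.
We claim that $\xi_\alpha^r$ is the only monomial of degree at most $r\deg\alpha$ with its $\Theta$-weight.
Indeed, let $\prod\xi_\beta^{m_\beta}$ be such a monomial, and put $\mu=\sum m_\beta\beta$.
By \eqref{e:deg} we have $-2r\le\langle\mu,\alpha^\vee\rangle\le2r$,
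with equality on the right only if $\mu=r\alpha$.
Equality of the $\Theta$-weights gives $\langle\mu,\alpha^\vee\rangle\equiv2r\bmod pr$.
Since $p>4$, the claim follows.

The image of $U_1$ in $U/[U,U]=\prod_{\alpha\in S}U_\alpha$ is defined by additive polynomials,
which we may take to be homogeneous $\Theta$-eigenvectors.
Suppose that one of them involves $\xi_\alpha^r$ with $r<q_\alpha$.
By the claim it is a scalar multiple of $\xi_\alpha^r$.
Then $\xi_\alpha^r$ is the top-degree form of a $\Theta$-eigenvector in $J$,
and by the claim again $\xi_\alpha^r\in J$.
This contradicts Lemma \ref{l:rank-one}(i).
So the image of $U_1$ contains $\prod_{\alpha\in S}U_\alpha[q_\alpha]$.

Now filter $U$ by the height of roots.
We show by induction on $h$ that the $h$-th graded piece of $U_1$
contains $U_\beta[q_\beta]$ for every $\beta$ of height $h$.
We have just done the case $h=1$.
For $h>1$ write $\beta=\beta'+\alpha$ with $\alpha\in S$ and $\beta'\in\Phi$.
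The commutator induces the map
\[U_{\beta'}[q_{\beta'}]\times U_\alpha[q_\alpha]\to U_\beta,\qquad(a,b)\mapsto mab,\]
on graded pieces, where $m\ne0$ because $p>3$.
Its image generates $U_\beta[q_\beta]$, since $q_\beta=\min(q_{\beta'},q_\alpha)$.
Hence $U_1$ and $U_0$ have the same graded pieces, and $U_1=U_0$.

All inclusions in \eqref{e:chain} are thus equalities.
This gives $R_v=k[U]^{U\cap H}$, which is the second assertion, as $U/(U\cap H)$ is affine.
It also shows that $\gr R_v$ is the polynomial ring on the coordinates of $\pi(uv_0)$ in a graded basis of $M$.
These are the top-degree forms of the coordinates of $\pi(uv)$.
So $R_v$ is the polynomial ring on the latter, which is the first assertion.
\end{proof}

\begin{corollary}\label{c:H}
An element $g\in G(k)$ lies in $H$ if and only if $BHg=BH$
and right translation by $g$ fixes every $B$-semi-invariant function in $k(G/H)\subset k(G)$.
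\end{corollary}

\begin{proof}
Let $g$ have these properties. Then $g\in BH$, and we may assume that $g\in B(k)$.
All characters in $\Xi(G/H)$ are trivial on $g$.
So, multiplying by an element of $(B\cap H)(k)$, we may assume that $g\in U(k)$.

The irreducible components of $G\smallsetminus BH$ correspond to the colors of $G/H^0$.
For each $\alpha\in S$, right translation by $g$ permutes those moved by $\alpha$, of which there are at most two.
As $g$ has odd order, it preserves every component.
Hence $gv=v$, and $g\in H$ by Proposition \ref{p:local}.
The converse is clear.
\end{proof}

\section{Weights of the equations of the colors}\label{s:weights}

We keep the notation of Section \ref{s:stab}.
By Proposition \ref{p:local}, after conjugating $H$ by an element of $U(k)$
we may and shall assume that $\pi(v)=0$.
We write $v=\sum v_\gamma$, $\Sigma=\Sigma(G/H)$ and $L=L(G/H)$.

\begin{lemma}\label{l:rho}
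There is a morphism $\rho\colon V^1\times M\to V^1$ such that, for $x=v_0$ and for all $x\in B\cdot v$,
the map $\rho(x,\cdot)$ is the inverse of $\pi\colon Ux\to M$.
\end{lemma}

\begin{proof}
For $x\in V^1$ let $\theta_x\colon k[M]\to k[U]$ be the pullback under $u\mapsto\pi(ux)$.
The map $\theta_{v_0}$ is injective and preserves degrees, and $\theta_x-\theta_{v_0}$ lowers degrees.
Choose a degree-preserving linear left inverse $\eta$ of $\theta_{v_0}$.
On polynomials of bounded degree the operator $\eta\theta_x$ is unipotent,
so its inverse depends polynomially on $x$.
Define $\rho$ by requiring, for each affine coordinate $\zeta$ on $V^1$, that
\[\zeta\circ\rho(x,\cdot)=(\eta\theta_x)^{-1}\eta\big(u\mapsto\zeta(ux)\big).\]
For the points $x$ in the statement, $\pi\colon Ux\to M$ has an inverse $\iota$,
by \ref{ss:U0}, Proposition \ref{p:local} and the $T$-equivariance of $\pi$.
Then $u\mapsto\zeta(ux)$ equals $\theta_x(\zeta\circ\iota)$, so $\rho(x,\cdot)=\iota$.
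\end{proof}

\begin{lemma}\label{l:weights}
If $v_\gamma\ne0$, then $\gamma\in L\cap\Q_{\ge0}\Sigma$.
Moreover, there are integers $n_{\gamma,i}$, with $n_{0,i}=0$, such that
\begin{equation}\label{e:fe}
\rho([gy],0)=\sum_\gamma\Big(\prod_iy_i(g)^{n_{\gamma,i}}\Big)\,y_\gamma
\end{equation}
for all $y\in T\cdot v$ and all $g\in G(k)$ at which no $y_i$ vanishes.
\end{lemma}

\begin{proof}
Let $g=uth\in BH$. Then $[gv]=u(t\cdot v)$ and $\pi(t\cdot v)=0$, so $\rho([gv],0)=t\cdot v$.
Hence $\rho([gv],0)=\sum\phi_\gamma(g)v_\gamma$, where for $v_\gamma\ne0$
the function $\phi_\gamma$ is regular on $BH$ and $\phi_\gamma(uth)=\gamma(t)$.
Thus $\phi_\gamma$ is a $B$-semi-invariant function of weight $-\gamma$ on $G/H$.
It follows that $\gamma\in L$ and that $\phi_\gamma=\prod f_i^{n_{\gamma,i}}$ for some integers $n_{\gamma,i}$.
This is \eqref{e:fe} for $y=v$.
The case $y=t\cdot v$ follows, because $y_i(g)=f_i(t^{-1}gt)$ and $[gy]=t\cdot[t^{-1}gt\,v]$.

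Let $\nu$ be a $G$-invariant valuation of $k(G/H)$.
For $g'\in G(k)$ consider the function $g\mapsto f_i(g'g)/f_i(g)$ on $G/H$.
Its valuation is additive in $g'$ and vanishes for $g'\in B$.
It therefore vanishes for all $g'$, since the conjugates of $B$ generate $G$.
The coordinates of $[gv]$ are linear combinations of such functions,
and $\phi_\gamma$ is a polynomial in these coordinates.
So $\nu(\phi_\gamma)\ge0$, that is, $\nu(\gamma)\le0$. Hence $\gamma\in\Q_{\ge0}\Sigma$.
\end{proof}

\begin{lemma}\label{l:cone}
Let $\gamma\in L\cap\Q_{\ge0}\Sigma$.
If $\supp\gamma$ contains at most one solitary root, then $\gamma\in\Z\Sigma$.
\end{lemma}

\begin{proof}
Call a spherical root \emph{small} if it is a simple root or has support $\mathsf A_1\times\mathsf A_1$,
and \emph{large} otherwise.
If $\alpha$ lies in the support of a small root $\tau$,
then by (K1) the form $\alpha^\vee$ on $L$ is a positive multiple of $(\tau,\cdot)$.
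By (K2) it is nonpositive on all other spherical roots.
In particular, the small roots have disjoint supports, and these supports do not meet $S^{(p)}$.

Write $\gamma=\sum_{\sigma\in\Sigma'}c_\sigma\sigma$ with $\Sigma'\subset\Sigma$ and all $c_\sigma>0$.
Let $\sigma\in\Sigma'$ be large, and let $\alpha\in S$ satisfy $\langle\sigma,\alpha^\vee\rangle>0$.
Then $\alpha\in\supp\gamma$, and $\alpha$ lies neither in $S^{(p)}$ nor in the support of a small root.
By (K1) it is solitary.
Thus there is exactly one such $\alpha$, say $\alpha_0$, and it is the same for all large $\sigma\in\Sigma'$.
This excludes the row $\mathsf A_n$, $n\ge2$, of (K3).

Suppose that $\Sigma'$ contains two large roots $\sigma\ne\tau$.
If $\supp\sigma\smallsetminus S^{(p)}=\{\alpha_0\}$,
then $(\sigma,\tau)$ is a positive multiple of $(\alpha_0,\tau)>0$, contrary to (K2).
So $\sigma$, and likewise $\tau$, comes from a row marked $(\dagger)$.
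In those rows $\alpha_0$ is the long root $\alpha_1$ of $\mathsf B_n$,
the short root $\alpha_2$ of $\mathsf C_n$, or the root $\alpha_2$ of $\mathsf G_2$.
The support contains the multiple edge of the component of $\alpha_0$ in the Dynkin diagram,
and so it is determined by $\alpha_0$. Hence $\sigma=\tau$, a contradiction.

Suppose that $\Sigma'$ contains a large root $\sigma$,
and let $\sigma'$ be the primitive vector of $\Z S$ on its ray.
By the table, some element of $S^{(p)}\cup\{\alpha_0\}$ has coefficient $1$ in $\sigma'$.
This element occurs in no small root, and $\gamma\in\Z S$. Therefore $c_\sigma\sigma\in\Z S$.

In all cases, then, the part of $\gamma$ coming from small roots lies in $\Z S$.
The small roots are primitive in $\Z S$ and have disjoint supports, so their coefficients are integers.
The remaining term $c_\sigma\sigma$, if present, now lies in $L$,
and $c_\sigma\in\Z$ because $\sigma$ is primitive in $L$.
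\end{proof}

\begin{proposition}\label{p:key}
Let $t\in T(k)$ satisfy $\chi(t)=1$ for all $\chi\in\Sigma\cup(\Phi\cap L)$.
Then $t\cdot v=v$. In other words, right translation by $t$ multiplies each $f_i$ by a scalar.
\end{proposition}

\begin{proof}
Suppose not. Among the weights $\gamma$ with $v_\gamma\ne0$ and $\gamma(t)\ne1$,
fix one of minimal degree $n$. Then $n\ge1$.
We first show that
\begin{equation}\label{e:tangent}
uv_\gamma-v_\gamma\in V_0\oplus M\qquad\text{for all }u\in U^-(k).
\end{equation}

Consider the curves $y(\eps)=\sum_\mu\eps^{\deg\mu}v_\mu$ and $y'(\eps)=t\cdot y(\eps)$.
They lie in $T\cdot v$ for $\eps\ne0$ and pass through $v_0$ at $\eps=0$. We have
\[y'-y=\eps^nw+O(\eps^{n+1}),\qquad w=\sum_{\deg\mu=n}(\mu(t)-1)v_\mu .\]
Fix $u\in U^-(k)$. Since $uv_0=v_0$, the curves $x=[uy]$ and $x'=[uy']$
are defined near $\eps=0$ and pass through $v_0$.
They lie in $B\cdot v$ for general $\eps$, and
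\[x'-x=\eps^nw'+O(\eps^{n+1}),\qquad w'\equiv uw\bmod V_0 .\]
Apply \eqref{e:fe} with $g=u$ to $y$ and to $y'$.
The terms of weight $0$ are both equal to $v_0$.
For $\mu\ne0$ we have $y_\mu=O(\eps)$,
while the two scalar coefficients are $1+O(\eps)$ and differ by $O(\eps^n)$. Therefore
\[\rho(x',0)-\rho(x,0)=\eps^nw+O(\eps^{n+1}).\]
If $d\rho$ denotes the differential at $(v_0,0)$, this says that $d\rho(w',0)=w$.
On the other hand, $x=\rho(x,\pi x)$ and $x'=\rho(x',\pi x')$ by Lemma \ref{l:rho}. So
\[w'=d\rho(w',\pi w')=w+d\rho(0,\pi w').\]
The last term lies in $M$, because $\rho(v_0,\cdot)$ parametrizes $Uv_0$.
Thus $uw-w\in V_0\oplus M$ for all $u\in U^-(k)$.
The vectors with this property form a graded subspace of $V$,
since $V_0\oplus M$ is graded and $T$ normalizes $U^-$.
This proves \eqref{e:tangent}.

As $v_\gamma\notin V_0$, some $U_{-\alpha}$ with $\alpha\in S$ does not fix $v_\gamma$.
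Write $u_{-\alpha}(a)=\sum_ra^re_{-\alpha}^{(r)}$ on $V$,
and choose $r\ge1$ with $e_{-\alpha}^{(r)}v_\gamma\ne0$.
By \eqref{e:tangent} this vector lies in $V_0\oplus M$.
So either $\gamma=r\alpha$, or $\gamma=r\alpha+q_\beta\beta$ for a positive root $\beta$.

Since $\gamma(t)\ne1$, we have $\gamma\notin\Z\Sigma$.
By Lemmas \ref{l:weights} and \ref{l:cone}, the support of $\gamma$ contains a solitary root $\alpha'\ne\alpha$.
Hence $\gamma=r\alpha+q_\beta\beta$ with $\alpha'\in\supp\beta$.
Let $D$ be a color moved only by $\alpha'$.
By Lemma \ref{l:rank-one}(ii) we have $q_\beta=q_{\alpha'}=1$, and so
\[\gamma=r\alpha+\beta,\qquad e_{-\alpha}^{(r)}v_\gamma=m\,e_\beta v_0\quad\text{with }m\in k^\times .\]
Let $F\in V_D$ be the $D$-component of $v_\gamma$.
The coefficient of $a^rb$ in the polynomial $F(u_{-\beta}(b)u_{-\alpha}(a))$ is
\[\big(e_{-\beta}e_{-\alpha}^{(r)}F\big)(1)=m\,(e_{-\beta}e_\beta\mathbf 1_D)(1)
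=m\,\langle\omega_D,\beta^\vee\rangle .\]
By Lemma \ref{l:rank-one}(ii), the integer $\langle\omega_D,\beta^\vee\rangle$
is once or twice the coefficient of $(\alpha')^\vee$ in $\beta^\vee$.
By (P) it is nonzero in $k$.

On the other hand $\langle\omega_D,\alpha^\vee\rangle=0$, so $F$ is left invariant under $U_{-\alpha}$.
Our polynomial therefore equals $F(u_{-\alpha}(-a)u_{-\beta}(b)u_{-\alpha}(a))$,
in which the coefficient of $b$ is
\[dF_1\big(\Ad(u_{-\alpha}(-a))\,e_{-\beta}\big).\]
The coefficient of $a^r$ in $\Ad(u_{-\alpha}(-a))e_{-\beta}$
is thus a nonzero vector of weight $-\gamma$ in $\Lie G$.
So $\gamma\in\Phi\cap L$, whence $\gamma(t)=1$. This is a contradiction.
\end{proof}

\section{The weight lattice of $G/N$}\label{s:lattice}

\begin{theorem}\label{t:lattice}
Let $G$ be a connected reductive $k$-group satisfying {\rm(P)}.
Let $H\subset G$ be a smooth spherical subgroup, and put $N=\sN_G(H)_\red$.
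\begin{enumerate}
\item[\rm(i)] The $\Z[1/p]$-module $\Xi_p(G/N)$ is generated by
$\Psi_0=\Sigma(G/N)\cup(\Phi\cap L(G/N))$.
\item[\rm(ii)] It has a basis $\Pi\subset\Z S$, a base of a root system, which is permuted
by every semilinear automorphism of $G$ preserving $B$, $T$ and the conjugacy class of $H$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) We may replace $G$ by a central cover with simply connected derived group,
and $H$ by its reduced preimage.
Indeed, this changes $G/N$ only by a purely inseparable morphism.
We may also assume that $BH$ is open.
For $n\in N(k)$ the double coset $BnH=BHn$ is then open as well, so $BN=BH$.
We apply Section \ref{s:weights} \emph{to the group $N$},
conjugating $H$ and $N$ by the same element of $U(k)$.

Let $t\in T(k)$ be killed by $\Psi_0$.
By Proposition \ref{p:key}, right translation by $t$ preserves the preimage of each color of $G/N$.
So $BHt=BH$, and $t$ maps each component of $G\smallsetminus BH$ to an $N$-translate of that component.
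Let $f\in k(G/H)$ be $B$-semi-invariant.
Since $f$ is determined up to a scalar by its weight, its divisor on $G$ is $N$-invariant.
This divisor is supported outside $BH$, hence it is also $t$-invariant.
Thus $tf/f$ is a left $B$-invariant unit of $k[G]$, that is, a constant.
It follows that conjugation by $t$ preserves both conditions of Corollary \ref{c:H}.
Hence $t$ normalizes $H$, and $t\in(B\cap N)(k)$.

Every $\chi\in\Xi(G/N)$ is therefore trivial on all such $t$.
This means that $p^m\chi\in\Z\Psi_0$ for some $m$, which proves (i).

(ii) The center of $G(k)$ acts trivially on $X=G/N$.
So we may assume that $G$ is semisimple and simply connected, replacing $N$ by its reduced preimage.
We take the scalar product invariant under the automorphisms of the Dynkin diagram.
In the notation of \ref{ss:equations} for the group $N$,
put $f=\prod_Df_D$, $\omega=\sum_D\omega_D$ and $\psi=\prod_D\psi_D$.
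Consider the spherical variety
\[\widetilde X=(G\times\Gm)/\{(n,\psi(n))\mid n\in N\}.\]
Its quotient by $\Gm$ is $X$, so $\Sigma(\widetilde X)=\Sigma(X)$.
The space $E=\Xi(\widetilde X)_\Q$ contains $L=L(X)$
and the weight $\tilde\omega=(\omega,1)$ of the function $(g,x)\mapsto f(g)/x$.

Let $W'$ be the group generated by the reflections of $E$ in the elements of $\Psi_0$.
By (K2), applied to $\widetilde X$ and to $X$,
each element of $W'$ is the restriction of an element of $W$ and preserves $L$.
So $\Psi=W'\Psi_0$ is a finite set of primitive vectors of $L$,
whose reflections preserve both $\Psi$ and $L$.
It is therefore a reduced root system. By (i) it generates $\Xi_p(X)$.

Let $\chi\in\Psi$. By (K2), the form $(\chi,\cdot)$ on $E$
is a nonzero multiple of the restriction of a coroot $\beta^\vee$.
Suppose that $(\chi,\tilde\omega)=0$. Then $\langle\omega,\beta^\vee\rangle=0$.
The weight $\omega$ is dominant, and it is positive on $\alpha^\vee$ whenever $\alpha$ moves a color.
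So $\supp\beta\subset S^{(p)}$.
By (K1) the form $\beta^\vee$ then vanishes on $L$, which gives $(\chi,\chi)=0$, a contradiction.

Thus $(\cdot,\tilde\omega)$ vanishes on no element of $\Psi$, and so defines a base $\Pi$ of $\Psi$.
It is a basis of $\Xi_p(X)$.
It was constructed from $L$, $\Sigma(X)$ and $\omega$,
and these are preserved by the automorphisms in the statement.
\end{proof}

\section{Models of spherical homogeneous spaces}\label{s:models}

We return to the setting of \ref{ss:sph}.
Since $\Gbar_\qs$ is smooth, we may take for $c$ a Galois cocycle with values in $\Gbar_\qs(k_s)$.
Then $G_0$ and $G_\qs$ agree over $k_s$, and their Galois actions differ by inner automorphisms.
So condition \eqref{e:star} is the same for both.

\begin{theorem}\label{t:qs}
Assume {\rm(P)} and {\rm(T)}.
A smooth spherical subgroup $H\subset G$ satisfying \eqref{e:star}
is conjugate to a subgroup $H_\qs\subset G_\qs$ defined over $k_0$.
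\end{theorem}

\begin{proof}
We choose $T\subset B\subset G_\qs$ over $k_0$, and we may assume that $H$ is defined over $k_s$.
The smooth quasi-projective $k_s$-variety $X=G/\sN_G(H)$
represents the functor of subgroup schemes of $G$ that are fppf-locally conjugate to $H$.
By \eqref{e:star} this functor is $\Gamma$-stable.
Hence $X$ descends to a homogeneous space $X_0$ of $G_\qs$,
whose $k_0$-points are the $k_0$-subgroups conjugate to $H$ over $k$.
We must find such a point.

The open $B$-orbit $X_0^\circ$ is unique, so it is defined over $k_0$.
The quotient $P=X_0^\circ/U$ is a torsor under the quotient torus $C$ of $T$
with character group $\Xi(X)\subset\Z S$.
The map $G/N\to X_k$ is purely inseparable, so $\Xi_p(X)=\Xi_p(G/N)$.
By Theorem \ref{t:lattice} this module has a basis $\Pi$ permuted by $\Gamma$.
Consequently, for some $m$, the endomorphism $p^m$ of $C$
factors through the quasi-trivial torus with character group $\Z\Pi$.
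By Hilbert's Theorem 90 and Shapiro's lemma, $H^1(k_0,C)$ is killed by $p^m$.

If $k_0$ is perfect, then the $p$-th power map is bijective on $C(k_s)$.
Otherwise, by (T), the torus $C$ splits over an extension of degree prime to $p$,
and this degree kills $H^1(k_0,C)$.
In both cases $H^1(k_0,C)=1$, so $P$ has a $k_0$-point.
The fiber of $X_0^\circ$ over this point is a homogeneous variety of the $k_0$-split unipotent group $U$.
By Rosenlicht's theorem \cite[Theorem 15.11]{Borel}, every such variety has a $k_0$-point.
\end{proof}

\begin{subsec}
Let $\widetilde G_\qs$ be the simply connected cover of $\Gbar_\qs$, and $\widetilde Z_\qs$ its center.
As in \cite{Bo}, the \emph{Tits class} of $G_0$ is the coboundary of $[c]$
in the flat cohomology group $H^2(k_0,\widetilde Z_\qs)$.
By Lemma \ref{l:lift} we may choose the lift $\ctil$ of \ref{ss:cocycles}
to come from $\widetilde G_\qs(R_2)$.
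So $\delta[c]$ is the image of the Tits class.
\end{subsec}

\begin{theorem}\label{t:sph}
Assume {\rm(P)} and {\rm(T)}, and let $H\subset G$ be a smooth spherical subgroup.
Then $G/H$ has a $G_0$-equivariant $k_0$-model if and only if \eqref{e:star} holds
and the image of the Tits class of $G_0$ in $H^2(k_0,A_\qs)$ is neutral,
where $A_\qs=\sN_{G_\qs}(H_\qs)/H_\qs$ and $H_\qs$ is any subgroup as in Theorem \ref{t:qs}.
\end{theorem}

\begin{proof}
A model of $G/H$ is smooth, so it has a $k_s$-point $y$.
The stabilizer of $y$ is defined over $k_s$,
and its transform under $s\in\Gamma$ is the stabilizer of ${}^sy$.
Both are conjugate to $H$. Thus \eqref{e:star} is necessary.

If \eqref{e:star} holds, then $G_\qs/H_\qs$ is a quasi-projective $G_\qs$-equivariant model of $G/H$.
Its functor of equivariant automorphisms is represented by $A_\qs$.
Theorem \ref{t:twist} now gives the assertion.
\end{proof}

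\begin{remark}
By Corollary \ref{c:H}, the action on $B$-semi-invariant functions embeds $A_\qs(k)$
into the $\Gamma$-module $\Hom(\Xi(G/H),k^\times)$.
So for perfect $k_0$ the condition in Theorem \ref{t:sph} is the vanishing
of a class in ordinary abelian Galois cohomology, which can be written down without finding $H_\qs$.
\end{remark}

\begin{example}\label{ex:two}
Let $k_0$ be the perfect closure of $\mathbb F_4((x))$,
and let $\mathcal S$ be a nontrivial Severi--Brauer surface over $k_0$.
Two general points over a cubic splitting field give a closed subscheme $\Spec K\subset\mathcal S$,
with $K$ \'etale of degree $6$, no three of whose geometric points are collinear.
Let $G_0$ be the quasi-split group $R_{K/k_0}\PGL_2$, so that $G=\PGL_2^6$.
Its standard maximal torus is $T=R_{K/k_0}\Gm$, and $\Lie U^-=K\otimes_{k_0}k=k^6$.

Write $\mathcal S_k=\PP^2_k$ and choose homogeneous coordinates for the six points.
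Evaluating linear forms at them gives a subspace $E\subset k^6$ of dimension $3$.
Its $T(k)$-orbit does not depend on the choices, and hence is $\Gamma$-stable.
In $\mathfrak{pgl}_2$, in characteristic $2$, we have
\[[e_\alpha,e_{-\alpha}]=0,\qquad e_{\pm\alpha}^{[2]}=0,\qquad
\Ad(u_\alpha(a))e_{-\alpha}=e_{-\alpha}+a^2e_\alpha .\]
So $\Lie U\oplus E$ is a $U$-stable restricted subalgebra of $\Lie G$.
Let $H_E$ be the product of $U$ with the corresponding subgroup scheme of height one.
Then $(H_E)_\red=U$ and $\Lie H_E=\Lie U\oplus E$.
The variety $Y=G/H_E$ is spherical, and $H_E$ satisfies \eqref{e:star}.

Suppose that $Y$ has a $G_0$-equivariant $k_0$-model.
The $U$-fixed $k$-points of $Y$ form a $\Gamma$-stable set on which $T(k)$ acts simply transitively.
Since $H^1(k_0,T)=1$, one of them is rational.
Its stabilizer is $H_{E'}$ for some $E'\in T(k)E$, and $E'$ is then defined over $k_0$.
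This gives an embedding $\Spec K\to\PP^2_{k_0}$ and an isomorphism $\mathcal S_k\simeq\PP^2_k$
that matches the two embeddings of $\Spec(K\otimes k)$.
Such an isomorphism is unique, because the points are in general position.
So it is defined over $k_0$, contrary to the choice of $\mathcal S$.
Thus $Y$ has no $G_0$-equivariant $k_0$-model.
\end{example}

\end{document}
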